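\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\lcap}{\operatorname{cap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\sm}{\mathcal{C}^{\infty}}
\newcommand{\fC}{\mathfrak{C}}

\begin{document}

\title[The hereditary closed range property]{The hereditary closed range property for the $\dbar$-operator on pseudoconvex open sets}
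\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\dbar$, closed range, Monge--Amp\`ere capacity, Poincar\'e--Dirichlet inequality, self-bounded gradient}

\begin{abstract}
Let $\Omega\subset\C^n$ be pseudoconvex and $1\le q\le n$. We prove that $\dbar$ has closed range in $L^2_{0,q}(U)$ for every pseudoconvex open $U\subset\Omega$ exactly when the Poincar\'e--Dirichlet inequality holds uniformly on the $q$-dimensional complex submanifolds of $\Omega$. Both properties are equivalent to the finiteness of an inradius defined by Monge--Amp\`ere capacities, and to the existence of a potential of self-bounded gradient type. No regularity of the boundary is assumed. This extends the planar theorem of Gallagher, Lebl and Ramachandran to all dimensions and all form levels.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with geometric and potential-theoretic descriptions of the closed range property for $\dbar$ on unbounded open sets in $\C^n$. In one variable the matter was settled by Gallagher, Lebl and Ramachandran \cite[Theorem 1.3]{GLR}. For an open set $\Omega\subset\C$ they proved the equivalence of four conditions: closed range of $\dbar$ in $L^2(\Omega)$, the Poincar\'e--Dirichlet inequality, finiteness of a capacity inradius, and the existence of a bounded function whose Laplacian has a positive lower bound. They presented this as a first step towards the problem in several variables.

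Gallagher \cite{Gal} extended their theorem to the top form level $q=n$ in $\C^n$, where the $\dbar$-Neumann problem is the Dirichlet problem for the Laplacian. Related quantitative results are in \cite{MS,CX}. For $q<n$, Herbig and McNeal \cite{HM} showed that a suitable potential with self-bounded gradient is sufficient for closed range on a pseudoconvex domain. Harrington and Raich gave sufficient conditions in weighted spaces \cite{HR1} and necessary conditions for a stronger family of estimates \cite{HR2}.

In the plane, closed range passes from $\Omega$ to all of its open subsets \cite{GLR}. In $\C^2$ it need not even pass to the pseudoconvex ones, see Example~\ref{Ex:line}. The Poincar\'e--Dirichlet inequality and the existence of a potential, on the other hand, are always inherited by subsets. So the property that conditions of this kind can hope to characterize is closed range on $\Omega$ together with all of its pseudoconvex open subsets. We characterize that property for every $n$ and $q$.

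Some terminology is needed. A complex submanifold $X$ of an open set in $\C^n$ carries the induced Euclidean metric, and we set
$$\lambda_1(X)=\inf\Bigl\{\int_X|\nabla f|^2\,dV_X: f\in\sm_c(X,\mathbb R),\ \int_X f^2\,dV_X=1\Bigr\}.$$
Thus $\lambda_1(X)>0$ is the Poincar\'e--Dirichlet inequality on $X$. For a complex subspace $V\subset\C^n$, let $\triangle_V$ be the Laplacian in the directions of $V$.

Let $\Omega$ be pseudoconvex. We call $D$ a \emph{regular subset} of $\Omega$ if $D=\{r<0\}$ for a smooth, strictly plurisubharmonic exhaustion function $r$ of $\Omega$ having $0$ as a regular value. Write $dd^c=i\partial\dbar$ and $\omega=dd^c|z|^2$. For compact $K\subset D$ and $0\le k\le n$ put
$$\lcap_k(K,D)=\sup\Bigl\{\int_K(dd^cv)^k\wedge\omega^{n-k}: v\in PSH(D),\ -1\le v\le0\Bigr\}.$$
Up to normalization, $\lcap_0$ is the volume and $\lcap_n$ is the Bedford--Taylor capacity. For $\delta>0$, the \emph{$q$-th capacity inradius} $\rho_q(\Omega,\delta)$ is the supremum of those $R$ for which some ball of radius $R$ contains a regular subset $D$ of $\Omega$ and a compact $K\subset D$ with
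$$\lcap_{n-q}(K,D)>\delta R^{2q}\lcap_n(K,D).$$
For $n=1$ this is a variant, in the spirit of Maz'ya's isocapacitary inequalities, of the inradii in \cite{GLR,MS}.

\begin{theorem}\label{T:main}
Let $\Omega\subset\C^n$ be a nonempty pseudoconvex open set and $1\le q\le n$. The following conditions are equivalent.
\begin{itemize}
\item[(1)] $\dbar$ has closed range in $L^2_{0,q}(U)$ for every pseudoconvex open set $U\subset\Omega$.
\item[(1$'$)] $\dbar$ has closed range in $L^2_{0,q}(\Omega,e^{-\psi})$ for every smooth plurisubharmonic function $\psi$ on $\Omega$.
\item[(2)] The Poincar\'e--Dirichlet inequality holds, with one constant, on all $q$-dimensional complex submanifolds of $\Omega$.
\item[(3)] $\rho_q(\Omega,\delta)<\infty$ for every $\delta>0$.
\item[(4)] There are a negative subharmonic function $u\in L^1_{loc}(\Omega)$ and a constant $c>0$ such that $\triangle_Vu\ge c|u|$, in the sense of distributions, for every $q$-dimensional complex subspace $V\subset\C^n$.
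\end{itemize}
\end{theorem}

No uniformity in $U$ or $\psi$ is assumed in (1) or (1$'$). For $n=1$, conditions (1) and (2) are those of \cite{GLR}. If $u$ is smooth, (4) says that $-\log(-u)$ has self-bounded gradient and uniformly positive Hessian on $(0,q)$-forms, in the sense of \cite{McN,HM}. Conversely, if $\varphi$ has these two properties, then $u=-e^{-\epsilon\varphi}$ satisfies (4) for small $\epsilon$. So, apart from the smoothness of the potential, the condition of Herbig and McNeal is implied by every sufficient condition for closed range that passes to pseudoconvex subsets.

The theorem has a quantitative form. Let $\fC_q^*(\Omega)$ be the supremum of the closed range constants of the sets $U$ in (1); see Section~\ref{SS:dbar}. Let $\mathcal X_q(\Omega)$ be the family of nonempty manifolds $F^{-1}(0)$, where $F:\Omega\to\C^{n-q}$ is holomorphic and has $0$ as a regular value. In particular, $\mathcal X_n(\Omega)=\{\Omega\}$. Set
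$$\Lambda_q(\Omega)=\inf\{\lambda_1(X):X\in\mathcal X_q(\Omega)\}.$$

\begin{theorem}\label{T:quant}
There is a $\delta_n>0$, depending only on $n$, such that for $\Omega$ and $q$ as above and $0<\delta\le\delta_n$,
$$\frac{2}{\sqrt{\Lambda_q(\Omega)}}\le\fC^*_q(\Omega)\le\sqrt n\,\rho_q(\Omega,\delta)\le\sqrt{\frac{n\,(n+2)!}{\delta\,\Lambda_q(\Omega)}}.$$
\end{theorem}

The differences between Theorem~\ref{T:main} and the planar theorem cannot be removed. Already for $n=2$ and $q=1$, it is not enough to take $U=\Omega$ in (1), or affine slices in (2), and (4) does not yield a bounded function with uniformly positive Hessian. In particular, for $q<n$ we do not characterize closed range for the single unweighted space $L^2_{0,q}(\Omega)$.

The implication ``(4)$\Rightarrow$(1)'' is essentially known \cite{DF,McN,HM}, and we prove it by the method of Berndtsson and Charpentier \cite{BC}. The main work lies in going from (2) to (4). There we combine the Hahn--Banach theorem with a nonlinear equation whose right-hand side is the separating measure. This idea comes from compact complex geometry, see Lamari \cite{Lam}, Chiose \cite{Chi} and Popovici \cite{Pop}. To reach all form levels we use two equations in succession: the Monge--Amp\`ere equation inside balls of a fixed large radius, and then the complex Hessian equation of order $n-q+1$ globally.

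Section~\ref{S:prelims} collects the tools. Section~\ref{S:nec} shows that each of (1), (1$'$) and (2) implies (3). The potential in (4) is constructed in Section~\ref{S:pot}. Section~\ref{S:suff} completes the proofs of both theorems, and Section~\ref{S:ex} contains the examples.

\section{Preliminaries}\label{S:prelims}

In Sections \ref{S:prelims}--\ref{S:suff}, $\Omega$ is a nonempty pseudoconvex open set, $1\le q\le n$, and $p=n-q$. Subscripts $j$ and $\bar k$ on functions denote derivatives in $z_j$ and $\bar z_k$, and $Hu=(u_{j\bar k})$. For a Hermitian matrix $A$, let $\tr_qA$ be the sum of its $q$ smallest eigenvalues. This is the least trace of $A$ on a $q$-dimensional subspace, so $\tr_q$ is concave and monotone, and $4\tr_qHu=\min_V\triangle_Vu$.

\subsection{The closed range property and regular subsets}\label{SS:dbar}
Let $U$ be open and $\psi\in\sm(U)$ real. We consider the maximal extension $\dbar:L^2_{0,q-1}(U,e^{-\psi})\to L^2_{0,q}(U,e^{-\psi})$. By \cite[Theorem 1.1.1]{Hor65}, its range is closed if and only if
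$$\dist(v,\ker\dbar)\le C\|\dbar v\|\qquad\forall\,v\in\dom(\dbar)$$
for some $C<\infty$. We write $\fC_q(U,\psi)\in[0,\infty]$ for the best constant. Thus $\fC^*_q(\Omega)=\sup\fC_q(U,0)$, taken over all pseudoconvex open $U\subset\Omega$.

A regular subset of $\Omega$ is a finite union of smoothly bounded, strictly pseudoconvex domains. It is Runge in $\Omega$ by \cite[Theorem 5.2.8]{Hor90}. If $B=\B(a,R)$, then every compact subset of $\Omega\cap B$ lies in a regular subset $D\Subset B$. To see this, take a regularized maximum of $r_0-C$ and $|z-a|^2-R_1^2$, where $r_0$ is a smooth strictly plurisubharmonic exhaustion function, $C$ is large, and $R_1<R$ is close to $R$. Then add a small constant given by Sard's theorem.

By scaling a periodic partition of unity, we find $b=b(n)$ such that for every $R>0$ there is a locally finite family of real functions $\zeta_i\in\sm_c(B_i)$, with $B_i$ balls of radius $R$, satisfying
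\begin{equation}\label{E:partition}
\sum_i\zeta_i^2=1,\qquad\sum_i|\nabla\zeta_i|^2\le bR^{-2}\qquad\text{on }\C^n.
\end{equation}

\subsection{Terminology from pluripotential theory}\label{SS:pluri}
We use the following results of Bedford and Taylor, see \cite{BT} and \cite[Chapters 3 and 4]{Kli}. Let $D$ be a regular subset.

The currents $(dd^cv)^k$ are weakly continuous along decreasing, and along locally uniformly convergent, sequences of plurisubharmonic functions that are locally uniformly bounded. If $u,w\in PSH(D)$ are bounded and $\liminf(u-w)\ge0$ at $bD$, then
\begin{equation}\label{E:comparison}
\int_{\{u<w\}}(dd^cw)^n\le\int_{\{u<w\}}(dd^cu)^n.
\end{equation}
Let $K\subset D$ be compact and let $K^\eta\subset D$ be its closed $\eta$-neighborhood. The relative extremal function $h$ of $K^\eta$ is plurisubharmonic on $D$ and continuous on $\overline D$. It takes values in $[-1,0]$, equals $-1$ on $K^\eta$ and $0$ on $bD$, and satisfies $\int_D(dd^ch)^n=\lcap_n(K^\eta,D)$. Finally, $\lcap_n(K^\eta,D)\to\lcap_n(K,D)$ as $\eta\to0$.

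\subsection{Complex Hessian operators}\label{SS:hessian}
Let $\sigma_k(A)$ be the $k$-th elementary symmetric function of the eigenvalues of $A$, and $S_k=\sigma_k/\binom nk$. Then $(dd^cu)^k\wedge\omega^{n-k}=S_k(Hu)\,\omega^n$. For $1\le m\le n$ let $\Gamma_m=\{A:S_1(A)>0,\dots,S_m(A)>0\}$. Adding a positive semidefinite matrix preserves $\Gamma_m$ and does not decrease $S_m$ there. The cone $\Gamma_n$ consists of the positive definite matrices.

For a regular subset $D$ set
$$\mathcal A_m(D)=\{u\in\sm(\overline D): Hu\in\Gamma_m\text{ on }D,\ u=0\text{ on }bD\}.$$
Its elements are strictly subharmonic, hence negative on $D$. By the maximum principle, $u\le v$ whenever $u,v\in\mathcal A_m(D)$ and $S_m(Hu)\ge S_m(Hv)$. We need two published results.
\begin{itemize}
\item[(H1)] For every strictly positive $\mu\in\sm(\overline D)$ there is a $u\in\mathcal A_m(D)$ with $S_m(Hu)=\mu$. See \cite{CKNS} for $m=n$ and \cite{Li} for general $m$.
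\item[(H2)] Let $a_1\ge\dots\ge a_n$ be the eigenvalues of a matrix in $\Gamma_m$, and let $(a|i)$ be this list with $a_i$ omitted. Then $\sigma_{m-1}(a|i)>0$ for all $i$. For $i\ge m$, the quotient $\sigma_{m-1}(a|i)/\sigma_{m-1}(a)$ has a positive lower bound depending only on $n$. See \cite{LT}.
\end{itemize}

For a field $T=(T^{j\bar k})$ of Hermitian matrices and a real function $f$, write $T\cdot A=\sum T^{j\bar k}A_{j\bar k}$ and $T[f]=\sum T^{j\bar k}f_jf_{\bar k}$. We call $T$ \emph{divergence free} if $\sum_j\partial T^{j\bar k}/\partial z_j=0$ for all $k$.

\begin{lemma}\label{L:algebra}
Let $m=n-q+1$.
\begin{itemize}
\item[(i)] If $A\in\Gamma_m$, then $\tr_qA\ge\frac qm\,S_m(A)/S_{m-1}(A)$.
\item[(ii)] For $u\in\mathcal A_m(D)$ define $T$ by requiring, for all smooth $f$, that
$$dd^cf\wedge(dd^cu)^{m-1}\wedge\omega^{n-m}=(T\cdot Hf)\,\omega^n.$$
Then $T$ is positive definite and divergence free, $\tr T=S_{m-1}(Hu)$, and $T\cdot Hu=S_m(Hu)$. At least $q$ eigenvalues of $T$ are $\ge\theta\tr T$, where $\theta=\theta(n)\in(0,1]$.
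\end{itemize}
\end{lemma}

\begin{proof}
(i) The derivative of $\sigma_m/\sigma_{m-1}$ with respect to $a_i$ is
$$\bigl(\sigma_{m-1}(a|i)^2-\sigma_m(a|i)\sigma_{m-2}(a|i)\bigr)/\sigma_{m-1}(a)^2,$$
which is nonnegative by Newton's inequality. Add $t$ to each of $a_1,\dots,a_{m-1}$ and let $t\to\infty$. The quotient tends to $a_m+\dots+a_n=\tr_qA$. Since $\sigma_m/\sigma_{m-1}=\frac qmS_m/S_{m-1}$, (i) follows.

(ii) The form $(dd^cu)^{m-1}\wedge\omega^{n-m}$ is closed, so $T$ is divergence free. The choices $f=|z|^2$ and $f=u$ give the two identities. The eigenvalues of $T$ are a fixed positive multiple of the numbers $\sigma_{m-1}(a|i)$. There are $q$ indices $i\ge m$, so (H2) gives the rest.
\end{proof}

\subsection{The Poincar\'e--Dirichlet inequality for currents}
Averaging over $\mathcal X_q(\Omega)$ yields the following inequality.

\begin{lemma}\label{L:crofton}
Let $D$ be a regular subset, $v\in\sm(D)$ plurisubharmonic, and $\chi$ a real Lipschitz function with compact support in $D$. Then
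\begin{equation}\label{E:crofton}
\Lambda_q(\Omega)\int\chi^2(dd^cv)^p\wedge\omega^q\le4q\int i\partial\chi\wedge\dbar\chi\wedge(dd^cv)^p\wedge\omega^{q-1}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\chi$ is smooth. On a $q$-dimensional complex submanifold, $|\nabla\chi|^2\omega^q=4q\,i\partial\chi\wedge\dbar\chi\wedge\omega^{q-1}$. Hence \eqref{E:crofton} holds with integration over any $X\in\mathcal X_q(\Omega)$ in place of the current $(dd^cv)^p$. This settles the case $p=0$.

Let $p\ge1$, and let $f:\Omega\to\C^{N+1}\setminus\{0\}$ be holomorphic, $N\ge p$. Let $a$ be a $p\times(N+1)$ matrix with the standard complex Gaussian distribution $\gamma$. The map $(z,a)\mapsto af(z)$ is a submersion. By Sard's theorem, $X_a=\{af=0\}$ is almost surely empty or in $\mathcal X_q(\Omega)$. Crofton's formula states that
$$\int\Bigl(\int_{X_a}\Phi\Bigr)d\gamma(a)=c_p\int_\Omega\Phi\wedge(dd^c\log|f|^2)^p,\qquad c_p>0,$$
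for compactly supported smooth $(q,q)$-forms $\Phi$. (Integrating $\gamma$ over the fibers of the bundle $\{([x],a):ax=0\}\to\mathbb P^N$ gives a unitarily invariant $(p,p)$-form, hence a multiple of the $p$-th power of the Fubini--Study form. Pull the bundle back by $[f]$ and apply Fubini's theorem.) So \eqref{E:crofton} holds for $v=t\log|f|^2$, $t>0$.

Now let $v$ be general, and let $(e_{k,l})_l$ be an orthonormal basis of the holomorphic functions in $L^2(D,e^{-2kv})$. As $v$ is continuous, Demailly's approximation theorem \cite[Proposition 3.1]{Dem} shows that $\frac1{2k}\log\sum_l|e_{k,l}|^2\to v$ locally uniformly on $D$. Truncate the sums, approximate the $e_{k,l}$ by holomorphic functions on $\Omega$, and adjoin small nonzero constants to the list. This exhibits $v$ as a locally uniform limit on $D$ of functions $t\log|f|^2$ as above. Weak continuity of $(dd^c\,\cdot\,)^p$ finishes the proof.
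\end{proof}

\section{Proof of ``(1)$\Rightarrow$(3)'' of Theorem \ref{T:main}}\label{S:nec}

Condition (2) trivially gives $\Lambda_q(\Omega)>0$. We first show that (1) and (1$'$) do so as well, and then derive (3).

\subsection{Thin tubes}

\begin{proposition}\label{P:tubes}
We have $\fC_q^*(\Omega)\ge2/\sqrt{\Lambda_q(\Omega)}$. If $\Lambda_q(\Omega)=0$, then both {\rm(1)} and {\rm(1$'$)} fail.
\end{proposition}

The proof concentrates forms near a submanifold, a device familiar from the study of compactness, see for instance \cite{FS}.

\begin{lemma}\label{L:tube}
Let $X=F^{-1}(0)\in\mathcal X_q(\Omega)$, let $B$ be a ball meeting $X$, and let $0<C<2/\sqrt{\lambda_1(X\cap B)}$. Then there are a pseudoconvex open set $U\Subset\Omega\cap B$, a smooth $(0,q-1)$-form $v$ with compact support in $\Omega$, and a smooth plurisubharmonic function $\Phi\ge0$ on $\Omega$ such that
\begin{itemize}
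\item[(i)] $\dist_{L^2(U)}(v,\ker\dbar)>C\|\dbar v\|_{L^2(U)}>0$,
\item[(ii)] $\Phi=0$ on $U$, and $\Phi>0$ almost everywhere on $\Omega\setminus U$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a regular subset $D=\{r<0\}\Subset B$ such that $0$ is also a regular value of $r|_X$ and such that $Y=X\cap D$ has $\lambda:=\lambda_1(Y)<4/C^2$. A first Dirichlet eigenfunction of $Y$ is smooth on $\overline Y$. Extend it to a real function $\chi\in\sm_c(\Omega)$. Set $U_\epsilon=D\cap\{|F|<\epsilon\}$. If $p=0$, all terms involving $F$ are to be omitted.

Define a $(0,q)$-form $\Xi=\sum'\Xi_I\,d\bar z_I$ with holomorphic coefficients by
$$dz_I\wedge dF_1\wedge\dots\wedge dF_p=\Xi_I\,dz_1\wedge\dots\wedge dz_n.$$
For $|J|=q-1$, the Jacobian vector field $\sum_j\Xi_{jJ}\,\partial/\partial z_j$ has divergence zero and annihilates every function of $F$. So, with $\vartheta$ the formal adjoint of $\dbar$,
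\begin{equation}\label{E:theta}
\vartheta(f\Xi)=-\sideset{}{'}\sum_J\sum_jf_j\,\Xi_{jJ}\,d\bar z_J,\qquad\vartheta\bigl(\eta(F)f\Xi\bigr)=\eta(F)\,\vartheta(f\Xi)
\end{equation}
for smooth $f$ and $\eta$. Take $f\in\sm_c(D)$, and let $\eta$ run through cut-off functions increasing to the indicator function of the ball of radius $\epsilon$ in $\C^p$. It follows that
\begin{equation}\label{E:perp}
\vartheta(f\Xi)\perp\ker\dbar\quad\text{in }L^2_{0,q-1}(U_\epsilon)\qquad\forall\,f\in\sm_c(D).
\end{equation}

At a point of $X$, choose unitary coordinates whose first $q$ axes span the tangent space. There $\Xi$ is a nonzero multiple of $d\bar z_1\wedge\dots\wedge d\bar z_q$. By \eqref{E:theta}, for real $f$ and $g$,
\begin{equation}\label{E:pairing}
\re\langle\vartheta(f\Xi),\vartheta(g\Xi)\rangle=\tfrac14|\Xi|^2\,\nabla_Xf\cdot\nabla_Xg\quad\text{on }X.
\end{equation}
Since the $\Xi_I$ are holomorphic, the component of $\dbar\vartheta(\chi\Xi)$ along $\Xi$ is $-\sum_{j\le q}\chi_{j\bar j}\,\Xi=-\frac14(\triangle_X\chi)\Xi$. All other components contain a conormal factor. Therefore
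$$\dbar\vartheta(\chi\Xi)=-\tfrac14(\triangle_X\chi)\,\Xi+\sum_{i=1}^pd\overline{F_i}\wedge\gamma_i\quad\text{at the points of }X,$$
for some smooth, compactly supported $(0,q-1)$-forms $\gamma_i$ on $\Omega$. Put $v=\vartheta(\chi\Xi)-\sum\overline{F_i}\gamma_i$. At the points of $Y$ we then have $v=\vartheta(\chi\Xi)$ and $\dbar v=\frac\lambda4\chi\Xi$.

The real Jacobian of $F$ is $|\Xi|^2$. Let $V_\epsilon$ be the volume of the $\epsilon$-ball in $\C^p$. The coarea formula gives
$$\lim_{\epsilon\to0}\frac1{V_\epsilon}\int_{U_\epsilon}G\,dV=\int_YG\,|\Xi|^{-2}\,dV_X\qquad\forall\,G\in\mathcal C(\overline D).$$
With \eqref{E:perp} and \eqref{E:pairing} this yields, for real $f\in\sm_c(D)$ with $f|_Y\not\equiv0$,
$$\liminf_{\epsilon\to0}\frac{\dist_{L^2(U_\epsilon)}(v,\ker\dbar)}{\|\dbar v\|_{L^2(U_\epsilon)}}\ge\frac{\frac14\int_Y\nabla_X\chi\cdot\nabla_Xf\,dV_X}{\frac12\|\nabla_Xf\|_{L^2(Y)}\cdot\frac\lambda4\|\chi\|_{L^2(Y)}}.$$
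As $f|_Y\to\chi|_Y$ in $H^1_0(Y)$, the right side tends to $2/\sqrt\lambda>C$. So (i) holds for $U=U_\epsilon$ with $\epsilon$ small. We may choose $\epsilon$ so that $\{|F|=\epsilon\}$ has measure zero. Then (ii) holds for $\Phi=\kappa(r)+\kappa(|F|^2-\epsilon^2)$, where $\kappa\ge0$ is smooth, convex, and vanishes exactly on $(-\infty,0]$.
\end{proof}

\begin{lemma}\label{L:far}
Suppose that $\Lambda_q(\Omega)=0$, and let $R,\epsilon>0$. Then there are $X\in\mathcal X_q(\Omega)$ and a ball $B$ such that $\overline B\cap\overline{\B(0,R)}=\emptyset$ and $\lambda_1(X\cap B)<\epsilon$.
\end{lemma}

\begin{proof}
Take $X_k\in\mathcal X_q(\Omega)$ and $f_k\in\sm_c(X_k)$ with $\|f_k\|=1$ and $\|\nabla f_k\|\to0$. The function $g=\log(1+|z|^2)$ satisfies $|\nabla g|\le1$ and $\triangle_{X_k}g\ge4(1+|z|^2)^{-2}$. Integration by parts gives
$$4\int_{X_k}f_k^2\,(1+|z|^2)^{-2}\,dV_{X_k}\le2\|\nabla f_k\|.$$
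So the mass of $f_k^2$ in any fixed ball tends to $0$.

Use the partition \eqref{E:partition} at a scale $L$ with $4bL^{-2}<\epsilon$. For large $k$ we have $\sum_i\|\nabla(\zeta_if_k)\|^2\le2bL^{-2}$. Also for large $k$, the sum of $\|\zeta_if_k\|^2$ over those $i$ with $\overline{B_i}\cap\overline{\B(0,R)}=\emptyset$ is at least $1/2$. One of these functions $\zeta_if_k$ therefore has Rayleigh quotient less than $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:tubes}]
The first claim follows from Lemma~\ref{L:tube} with large balls $B$.

Suppose $\Lambda_q(\Omega)=0$. Using Lemmas \ref{L:far} and \ref{L:tube}, we choose inductively compact sets $K_j$, balls $B_j$, and triples $(U_j,v_j,\Phi_j)$ as in Lemma~\ref{L:tube} with $C=j$, subject to the following requirements. The $K_j$ increase and their interiors cover $\Omega$. Each $K_j$ contains $\overline{U_i}$ for $i<j$ and lies in a closed ball disjoint from $\overline{B_j}$.

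The $U_j$ are disjoint, so their union $U$ is pseudoconvex. Testing with the form equal to $v_j$ on $U_j$ and to $0$ elsewhere gives $\fC_q(U,0)\ge j$ for all $j$. Thus (1) fails.

By dominated convergence there are $k_j>0$ with
$$\int_\Omega|\dbar v_j|^2e^{-k_j\Phi_j}\,dV\le4\int_{U_j}|\dbar v_j|^2\,dV.$$
Set $\psi_0=0$, and suppose that $\psi_{j-1}$ has been defined. A real hyperplane strictly separates $K_j$ from $\overline{B_j}$. Hence there is a complex affine function $\ell_j$ such that $\varphi_j=k_j\Phi_j+2\re\ell_j$ is greater than $\psi_{j-1}+1$ on $\overline{U_j}$ and less than $\psi_{j-1}-1$ on $K_j$. Let $\psi_j\ge\max(\psi_{j-1},\varphi_j)$ be a regularized maximum, equal to the maximum wherever the two functions differ by at least $1$.

The sequence $\psi_j$ is locally eventually constant. Its limit $\psi$ is smooth and plurisubharmonic, $\psi\ge\varphi_j$ on $\Omega$, and $\psi=\varphi_j$ on $U_j$. In $L^2(\Omega,e^{-\psi})$, the distance from $e^{\ell_j}v_j$ to $\ker\dbar$ is therefore at least $\dist_{L^2(U_j)}(v_j,\ker\dbar)$, while $\dbar(e^{\ell_j}v_j)$ has norm at most $2\|\dbar v_j\|_{L^2(U_j)}$. So $\fC_q(\Omega,\psi)\ge j/2$ for all $j$, and (1$'$) fails.
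\end{proof}

\subsection{The capacity inradius}

\begin{proposition}\label{P:inradius}
For every $\delta>0$ we have $\rho_q(\Omega,\delta)^2\le(n+2)!/(\delta\Lambda_q(\Omega))$.
\end{proposition}

\begin{proof}
Let $D\subset\B(a,R)$ be a regular subset and $K\subset D$ compact. It suffices to prove that
\begin{equation}\label{E:isocap}
\Lambda_q(\Omega)\lcap_p(K,D)\le(n+2)!\,R^{2q-2}\lcap_n(K,D).
\end{equation}
We integrate by parts in the manner of B\l ocki \cite{Blo}. Fix $0<\epsilon<1$. Assume first that $v$ and $h$ are smooth plurisubharmonic functions with values in $[-1,0]$ on a regular subset $D'\subset D$, and that $g=(-h-\epsilon)_+$ has compact support in $D'$. Lemma~\ref{L:crofton} with $\chi=g^{(n+1)/2}$, followed by Stokes' theorem, gives
\begin{equation}\label{E:first}
\Lambda_q(\Omega)\int g^{n+1}(dd^cv)^p\wedge\omega^q\le\frac{q(n+1)^2}{n}\int g^n\,dd^ch\wedge(dd^cv)^p\wedge\omega^{q-1}.
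\end{equation}

For $k\ge2$, the function $g^k$ is of class $\mathcal C^{1,1}$ and $dd^c(g^k)\ge-kg^{k-1}dd^ch$. So, if $w$ is smooth with values in $[-1,0]$ and $\Theta$ is a smooth closed positive $(n-1,n-1)$-form, then
\begin{equation}\label{E:blocki}
\int g^k\,dd^cw\wedge\Theta=\int w\,dd^c(g^k)\wedge\Theta\le k\int g^{k-1}dd^ch\wedge\Theta.
\end{equation}
Write $\omega=R^2dd^c(R^{-2}|z-a|^2-1)$. Then \eqref{E:blocki} applies in turn to each of the $p+q-1=n-1$ factors $dd^cv$ and $\omega$ on the right side of \eqref{E:first}. Since $q(n+1)^2(n-1)!\le(n+2)!$, we obtain
\begin{equation}\label{E:second}
\Lambda_q(\Omega)\int g^{n+1}(dd^cv)^p\wedge\omega^q\le(n+2)!\,R^{2q-2}\int g\,(dd^ch)^n.
\end{equation}

Now let $v\in PSH(D)$ with $-1\le v\le0$ be arbitrary, and let $h$ be the relative extremal function of $K^\eta$. Choose a regular subset $D'\Subset D$ containing the compact set $\{h\le-\epsilon\}$. Apply \eqref{E:second} to the standard regularizations of $v$ and $h$, which decrease to $v$ and $h$. The corresponding functions $g$ are supported in $\{h\le-\epsilon\}$ and converge uniformly. Hence \eqref{E:second} holds for $v$ and $h$ themselves. As $g=1-\epsilon$ on $K$ and $g\le1$,
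$$\Lambda_q(\Omega)(1-\epsilon)^{n+1}\int_K(dd^cv)^p\wedge\omega^q\le(n+2)!\,R^{2q-2}\lcap_n(K^\eta,D).$$
Let $\epsilon,\eta\to0$ and take the supremum over $v$ to get \eqref{E:isocap}.
\end{proof}

\section{Proof of ``(3)$\Rightarrow$(4)'' of Theorem \ref{T:main}}\label{S:pot}

With $b$ from \eqref{E:partition} and $\theta$ from Lemma~\ref{L:algebra}, set
$$\delta_n=2^{-3n-5}\bigl(\theta/(b+1)\bigr)^n.$$

\begin{proposition}\label{P:potential}
Let $0<\delta\le\delta_n$ and $\rho_q(\Omega,\delta)<R<\infty$. Then {\rm(4)} holds for every $c\in(0,4/(nR^2))$.
\end{proposition}

For $0\le l<m\le n$ and $M>0$, we say that a regular subset $D$ satisfies $E_{l,m}(M)$ if
$$\int_D(-u)^{m-l+1}S_l(Hu)\,dV\le M\int_D(-u)\,S_m(Hu)\,dV\qquad\forall\,u\in\mathcal A_m(D).$$
The first lemma converts such an inequality into a potential that is good on average with respect to a prescribed measure. It will be used twice.

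\begin{lemma}\label{L:key}
Suppose that $D$ satisfies $E_{l,m}(M)$. Let $M'>M$, and let $\mu\in\sm_c(D)$ be nonnegative with $\int\mu\,dV=1$. Then there is a $u\in\mathcal A_m(D)$ such that $A=Hu/(-u)$ satisfies
$$\int_D\frac{S_l(A)}{S_m(A)}\,\mu\,dV<M'.$$
\end{lemma}

\begin{proof}
Add a small positive constant to $\mu$ to obtain a function $\tilde\mu$ with $M\int_D\tilde\mu\,dV<M'$. We claim that for $0<\epsilon<1$ there is a $u\in\mathcal A_m(D)$ with
\begin{equation}\label{E:approx}
e^{-\epsilon}\tilde\mu\le(\epsilon-u)\,S_m(Hu)\le e^{\epsilon}\tilde\mu.
\end{equation}
Set $u^{(0)}=0$. Using (H1), define $u^{(k+1)}\in\mathcal A_m(D)$ by $S_m(Hu^{(k+1)})=\tilde\mu/(\epsilon-u^{(k)})$. By comparison, $0\le-u^{(k)}\le L:=\max|u^{(1)}|$. Let
$$d_k=\max_{\overline D}\bigl|\log(\epsilon-u^{(k)})-\log(\epsilon-u^{(k-1)})\bigr|.$$
Comparison and homogeneity give $|\log(u^{(k+1)}/u^{(k)})|\le d_k/m$ on $D$ for $k\ge1$. The derivative of $t\mapsto\log(\epsilon+e^t)$ is at most $L/(L+\epsilon)$ when $e^t\le L$. Hence $d_{k+1}\le\frac L{L+\epsilon}d_k$. So $d_k\le\epsilon$ for large $k$, and then $u=u^{(k)}$ satisfies \eqref{E:approx}.

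Next we bound $-u$ from below independently of $\epsilon$. Let $w\in\mathcal A_m(D)$ solve $S_m(Hw)=\tilde\mu$, and choose $t>0$ with $t^m(1+t\max|w|)<e^{-1}$. Suppose $u-tw$ had a positive maximum. At the maximum point, $Hu\le tHw$ and $-u<t|w|$. This would give $(\epsilon-u)S_m(Hu)<e^{-1}\tilde\mu$, contrary to \eqref{E:approx}. Thus $u\le tw$, and $-u\ge\tau$ on $\supp\mu$ for some $\tau>0$ independent of $\epsilon$.

By the first inequality in \eqref{E:approx}, we now have on $D$
$$\frac{S_l(A)}{S_m(A)}\,\mu=(-u)^{m-l}S_l(Hu)\frac{\mu}{S_m(Hu)}\le e^\epsilon\Bigl(1+\frac\epsilon\tau\Bigr)(-u)^{m-l+1}S_l(Hu).$$
By $E_{l,m}(M)$ and the second inequality in \eqref{E:approx}, the integral of the right side is at most $e^{2\epsilon}(1+\epsilon/\tau)M\int_D\tilde\mu\,dV$. This is less than $M'$ for small $\epsilon$.
\end{proof}

The next step is Maz'ya's truncation argument. For its use with complex Hessian capacities, compare \cite{WZ}.

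\begin{lemma}\label{L:local}
Let $R>\rho_q(\Omega,\delta)$. Then every regular subset $D$ contained in a ball of radius $R$ satisfies $E_{p,n}(2^{2n+4}\delta R^{2q})$.
\end{lemma}

\begin{proof}
Let $u\in\mathcal A_n(D)$, $t>0$, and $K_t=\{u\le-t\}$. Testing with $\max(u/(2t),-1)$ gives
$$\int_{\{-2t<u\le-t\}}(-u)^{q+1}(dd^cu)^p\wedge\omega^q\le(2t)^{n+1}\lcap_p(K_t,D)\le(2t)^{n+1}\delta R^{2q}\lcap_n(K_t,D).$$
If $v\in PSH(D)$, $-1\le v\le0$, and $w=tv/2-t/4$, then $K_t\subset\{u<w\}\subset\{u<-t/4\}$. So \eqref{E:comparison} yields
$$\lcap_n(K_t,D)\le(2/t)^n\int_{\{u<-t/4\}}(dd^cu)^n.$$
Combine the two estimates and sum over $t=2^k$, $k\in\mathbb Z$. The numbers $2^k<4|u|$ add up to at most $8|u|$, and the lemma follows.
\end{proof}

We can now prove a global Poincar\'e--Dirichlet inequality for a class of matrix fields which need not come from submanifolds.

\begin{lemma}\label{L:global}
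Let $0<\delta\le\delta_n$ and $R>\rho_q(\Omega,\delta)$. Let $T$ be a smooth, positive definite, divergence free matrix field on an open set $W\subset\Omega$. Suppose that at each point at least $q$ eigenvalues of $T$ are $\ge\theta\tr T$. Then
$$\int f^2\tr T\,dV\le R^2\int T[f]\,dV\qquad\forall\,f\in\sm_c(W,\mathbb R).$$
\end{lemma}

\begin{proof}
First let $f$ be supported in a ball of radius $R$, and normalize it so that $\mu=f^2\tr T$ has integral $1$. Choose a regular subset $D$ in this ball with $\supp f\subset D$. By Lemmas \ref{L:local} and \ref{L:key}, there is a $u\in\mathcal A_n(D)$ such that $A=Hu/(-u)$ satisfies
$$\int\frac{S_p(A)}{S_n(A)}\,\mu\,dV<2^{2n+5}\delta R^{2q}.$$
Let $\alpha>0$ be the $q$-th smallest eigenvalue of $A$. Then $S_p(A)/S_n(A)=S_q(A^{-1})\ge2^{-n}\alpha^{-q}$. Jensen's inequality and the choice of $\delta_n$ give
$$\int\alpha\,\mu\,dV\ge(2^{3n+5}\delta)^{-1/q}R^{-2}\ge\frac{b+1}{\theta R^2}.$$
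Since $A$ is positive definite, the hypothesis on $T$ implies $T\cdot A\ge\theta\tr T\,\tr_qA\ge\theta\alpha\tr T$. Put $s=-\log(-u)$. As $T$ is divergence free, integration by parts gives
$$\int f^2\,T\cdot A\,dV=\int\Bigl(-2f\re\sum_{j,k}T^{j\bar k}f_js_{\bar k}-f^2T[s]\Bigr)dV\le\int T[f]\,dV.$$
Altogether, $(b+1)\int f^2\tr T\,dV\le R^2\int T[f]\,dV$ whenever $f$ is supported in a ball of radius $R$.

For general $f$, apply this to each $\zeta_if$, with $\zeta_i$ as in \eqref{E:partition}, and add. The lemma follows because
\[\sum_iT[\zeta_if]=T[f]+f^2\sum_iT[\zeta_i]\le T[f]+bR^{-2}f^2\tr T.\qedhere\]
\end{proof}

The last lemma passes from averaged to pointwise bounds.

\begin{lemma}\label{L:minimax}
Let $m=n-q+1$, and suppose that every regular subset of $\Omega$ satisfies $E_{m-1,m}(M)$. Then {\rm(4)} holds for every $c\in(0,4q/(mM))$.
\end{lemma}

\begin{proof}
For a smooth real function $s$, let $\mathcal Ls=\tr_q(s_{j\bar k}-s_js_{\bar k})$. If $u=-e^{-s}$, then $\mathcal Ls=\tr_q(Hu/(-u))$. At each point, $\mathcal Ls$ is a minimum of concave functions of the derivatives of $s$. So $\mathcal L$ is concave, and $1/\mathcal L$ is convex where $\mathcal L$ is positive.

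Let $K\subset\Omega$ be compact, and let $D\supset K$ be a regular subset. By Lemma~\ref{L:key} with $M'=4q/(mc)$ and Lemma~\ref{L:algebra}(i), every probability density $\mu\in\sm_c(D)$ admits an $s\in\sm(D)$ with
\begin{equation}\label{E:average}
\mathcal Ls>0\quad\text{and}\quad\int\frac{\mu}{\mathcal Ls}\,dV<\frac4c.
\end{equation}
Let $\mathcal S$ be the set of smooth functions $s$, defined near $K$, with $\mathcal Ls>0$ on $K$. We claim that some $s\in\mathcal S$ has $\mathcal Ls>c/4$ on $K$.

Suppose not. Then the nonempty convex set
$$\{g\in\mathcal C(K,\mathbb R):g\ge1/\mathcal Ls\text{ for some }s\in\mathcal S\}$$
is disjoint from the open convex set $\{g:\max_Kg<4/c\}$. By the Hahn--Banach theorem, there is a probability measure $\nu$ on $K$ such that $\int(\mathcal Ls)^{-1}d\nu\ge4/c$ for all $s\in\mathcal S$. Let $\eta$ be an even mollifier with small support, and take $s$ as in \eqref{E:average} for $\mu=\nu*\eta$. Jensen's inequality gives $s*\eta\in\mathcal S$ and $1/\mathcal L(s*\eta)\le(1/\mathcal Ls)*\eta$ on $K$. Hence
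$$\frac4c\le\int\frac{d\nu}{\mathcal L(s*\eta)}\le\int\frac{\mu}{\mathcal Ls}\,dV<\frac4c.$$
This contradiction proves the claim.

Now exhaust a component of $\Omega$ by increasing connected open sets $W_k\Subset\Omega$, and fix a ball $B\Subset W_1$. By the claim, there are smooth negative functions $u^{(k)}$ on $W_k$ with $\triangle_Vu^{(k)}\ge-cu^{(k)}$ for all $q$-dimensional $V$. Summing over the coordinate subspaces shows that they are subharmonic. Rescale them so that $\int_Bu^{(k)}dV=-1$. By the compactness theorem for subharmonic functions, a subsequence converges in $L^1_{loc}$ to a subharmonic function $u\le0$ with $\int_Bu\,dV=-1$. The maximum principle gives $u<0$, and the linear inequalities $\triangle_Vu\ge-cu$ persist in the limit. Doing this on each component proves (4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:potential}]
Let $m=n-q+1$, let $D$ be any regular subset, and let $u\in\mathcal A_m(D)$. The field $T$ from Lemma~\ref{L:algebra}(ii) satisfies the hypotheses of Lemma~\ref{L:global} on $W=D$. Since $T$ is bounded and $u\in H^1_0(D)$, we may take $f=u$ there. This gives
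$$\int_Du^2S_{m-1}(Hu)\,dV\le R^2\int_DT[u]\,dV=R^2\int_D(-u)\,S_m(Hu)\,dV,$$
where the last step is an integration by parts. So $D$ satisfies $E_{m-1,m}(R^2)$. As $q/m\ge1/n$, Lemma~\ref{L:minimax} completes the proof.
\end{proof}

\section{Proof of ``(4)$\Rightarrow$(1)'' of Theorem \ref{T:main}}\label{S:suff}

\begin{proposition}\label{P:suff}
Suppose that {\rm(4)} holds with constant $c$.
\begin{itemize}
\item[(i)] Let $U\subset\Omega$ be pseudoconvex and open, and let $\psi\in\sm(U)$ be plurisubharmonic. For every $\dbar$-closed $\alpha\in L^2_{0,q}(U,e^{-\psi})$ there is a $v$ with $\dbar v=\alpha$ and $\|v\|\le\frac2{\sqrt c}\|\alpha\|$ in the weighted norms. In particular, $\fC_q(U,\psi)\le2/\sqrt c$.
\item[(ii)] Every $q$-dimensional complex submanifold $X$ of $\Omega$, closed or not, has $\lambda_1(X)\ge c$.
\end{itemize}
\end{proposition}

\begin{proof}
The inequalities $\triangle_Vu\ge-cu$ are preserved by convolution. So, near any given compact subset of $\Omega$, we may assume that $u$ is smooth.

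(i) By exhaustion and weak compactness, it suffices to solve the equation with this bound on each regular subset $D$ of $U$. Put $s=-\log(-u)$ and $\varphi=\psi+2s$. For a $(0,q)$-form $\beta$ write
$$H\varphi(\beta,\beta)=\sideset{}{'}\sum_J\sum_{j,k}\varphi_{j\bar k}\,\beta_{jJ}\overline{\beta_{kJ}}.$$
We have $s_{j\bar k}=u_{j\bar k}/(-u)+s_js_{\bar k}$ and $\tr_q(Hu/(-u))\ge c/4$. By \cite[Lemma 4.7]{Str}, it follows that
\begin{equation}\label{E:curv}
H\varphi(\beta,\beta)\ge2\Bigl(\frac c4|\beta|^2+|(\dbar s\wedge\,\cdot\,)^*\beta|^2\Bigr).
\end{equation}

Since $D$ is bounded and pseudoconvex, $\dbar v=\alpha$ is solvable in $L^2$, and $\dbar$ has closed range \cite{Hor65}. Let $v$ be the solution orthogonal to $\ker\dbar$ for the weight $e^{-\psi-s}$. Then $w=e^sv$ is orthogonal to $\ker\dbar$ for the weight $e^{-\varphi}$. Hence $w=\dbar^*_\varphi\beta$ for some $\beta\in\dom(\dbar^*_\varphi)$ with $\dbar\beta=0$. The Morrey--Kohn--H\"ormander inequality \cite{Hor65,Str} gives $\int_DH\varphi(\beta,\beta)e^{-\varphi}dV\le\|w\|_\varphi^2$. By the Cauchy--Schwarz inequality and \eqref{E:curv},
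$$\|w\|^2_\varphi=\bigl(e^s(\alpha+\dbar s\wedge v),\beta\bigr)_\varphi\le\Bigl(\frac12\int_D\Bigl(\frac4c|\alpha|^2+|v|^2\Bigr)e^{-\psi}dV\Bigr)^{1/2}\|w\|_\varphi.$$
Since $\|w\|_\varphi^2=\int_D|v|^2e^{-\psi}dV$, this is the required estimate.

(ii) On a complex submanifold, $\triangle_Xu(x)=\triangle_{T_xX}u(x)$. So for real $f\in\sm_c(X)$, with $s$ as above,
\[c\int_Xf^2\le\int_Xf^2\,\frac{\triangle_Xu}{-u}=\int_X\bigl(-2f\,\nabla f\cdot\nabla s-f^2|\nabla s|^2\bigr)\le\int_X|\nabla f|^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:quant}]
Each of (1), (1$'$) and (2) implies $\Lambda_q(\Omega)>0$, the first two by Proposition~\ref{P:tubes}. This gives (3) by Proposition~\ref{P:inradius}, and (3) gives (4) by Proposition~\ref{P:potential}. Finally, (4) implies (1), (1$'$) and (2) by Proposition~\ref{P:suff}.

The first and third inequalities of Theorem~\ref{T:quant} are Propositions \ref{P:tubes} and \ref{P:inradius}. The second follows from Propositions \ref{P:potential} and \ref{P:suff} on letting $c\to4/(nR^2)$ and $R\to\rho_q(\Omega,\delta)$.
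\end{proof}

\begin{remark}
For $\dbar$ on functions, that is, for $q=1$, the constants are explicit. Lemma~\ref{L:crofton} with $v=u$ and $\chi=(-u-\epsilon)_+$, $\epsilon\to0$, shows that every regular subset satisfies $E_{n-1,n}(4/\Lambda_1(\Omega))$. Lemma~\ref{L:minimax} and Propositions \ref{P:tubes} and \ref{P:suff} then give
$$\frac2{\sqrt{\Lambda_1(\Omega)}}\le\fC_1^*(\Omega)\le\frac{2\sqrt n}{\sqrt{\Lambda_1(\Omega)}}.$$
For $n=1$ this is the formula for the closed range constant in \cite{GLR}. We do not know whether $\fC^*_q(\Omega)=2/\sqrt{\Lambda_q(\Omega)}$ always holds when $q<n$.
\end{remark}

\section{Examples}\label{S:ex}

Here $n=2$ and $q=1$, and the coordinates are $(z,w)$. Each domain below has the form $\{\log|w-g(z)|+\varphi(z)<0\}$ over a planar base, with $g$ holomorphic and $\varphi$ subharmonic. Hence each is pseudoconvex.

\begin{example}\label{Ex:line}
\emph{Closed range on $\Omega$ does not imply {\rm(1)}.} Let $\Omega=\{|w|<e^{-|z|^2}\}$. It contains the line $w=0$, so (2), and hence (1), fails. We show that $\dbar$ nevertheless has closed range in $L^2_{0,1}(\Omega)$.

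Let $v\in\dom(\dbar)$, so that $v\in H^1_{loc}(\Omega)$. Let $Pv=\sum_{k\ge0}a_k(z)w^k$ be its fiberwise Bergman projection. The fibers are discs of radius at most $1$, so $\|v-Pv\|\le C\|v_{\bar w}\|$. Put $V(z,\zeta)=v(z,e^{-|z|^2}\zeta)$ for $|\zeta|<1$. By the chain rule,
$$V_{\bar z}+z(\zeta V_\zeta-\bar\zeta V_{\bar\zeta})=v_{\bar z}-2z\bar w\,v_{\bar w}=:f.$$
Since $|zw|$ is bounded on $\Omega$, we have $\|f\|\le C\|\dbar v\|$. The operator $\zeta\partial_\zeta-\bar\zeta\partial_{\bar\zeta}$ multiplies the $k$-th angular Fourier mode by $k$. Pairing the identity with $\zeta^k$ therefore shows that $Pf=\sum_k(\partial a_k/\partial\bar z)\,w^k$.

The terms $a_kw^k$ are mutually orthogonal, and
$$\|a_kw^k\|^2=\frac\pi{k+1}\int_\C|a_k|^2e^{-2(k+1)|z|^2}dV.$$
H\"ormander's estimate for the weights $2(k+1)|z|^2$ now gives $\dist(Pv,\ker\dbar)\le\|Pf\|$. Hence $\dist(v,\ker\dbar)\le2C\|\dbar v\|$.
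\end{example}

\begin{example}
\emph{Affine slices do not suffice in {\rm(2)}.} Let $\Omega=\{|w-z^2|<e^{-|z|^2}\}$. On the parabola $w=z^2$, the functions $f(z/R)$, $0\not\equiv f\in\sm_c(\C)$, have a fixed Dirichlet integral while their $L^2$-norms tend to infinity. So (2) and (1) fail.

However, the real segments in $\Omega$ have bounded length. Suppose $(z+ta,w+tb)\in\Omega$ for $-L\le t\le L$, where $|a|^2+|b|^2=1$. Let $M\le1$ be the maximum of $|w+tb-(z+ta)^2|$ over these $t$. Comparing the values at $t=0,\pm L$ gives $|a|^2L^2\le2M$ and $|b-2az|L\le M$. For large $L$ it follows that $|az|\ge1/3$, hence $|z|\ge L/5$, and that $|z+ta|\ge|z|-2$. Therefore
$$\frac{L^2}{9|z|^2}\le2M\le2e^{-(|z|-2)^2},$$
which is impossible for large $L$. By the one-dimensional Poincar\'e inequality and Fubini's theorem, the Poincar\'e--Dirichlet inequality holds uniformly on the intersections of $\Omega$ with complex lines.
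\end{example}

\begin{example}
\emph{A bounded potential need not exist.} The function $g(z)=\sum_{k\ge0}z^{2^k}$ is a Bloch function, that is, $(1-|z|^2)|g'(z)|$ is bounded on the unit disc. It is not in the Hardy space $H^2$. Let $t=w-g(z)$ and $\Omega=\{|z|<1,\ |t|<1\}$. For $u=-(1-|z|^2)^{1/4}(1-|t|^2)^{1/4}$ one computes
$$\frac{dd^cu}{-u}\ge\frac18\Bigl(\frac{i\,dz\wedge d\bar z}{(1-|z|^2)^2}+\frac{i\,dt\wedge d\bar t}{(1-|t|^2)^2}\Bigr).$$
Since $dw=dt+g'\,dz$, the right side dominates a positive multiple of $\omega$. Thus (4) holds.

Suppose there were a bounded $\varphi\in\sm(\Omega)$ with $dd^c\varphi\ge\omega$. Then $\varphi(z,g(z))-|g(z)|^2$ would be subharmonic on the disc. By the sub-mean value inequality at $0$, the circular means of $|g|^2$ would be at most $2\sup|\varphi|$. This contradicts $g\notin H^2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BT} {\sc Bedford, E., and Taylor, B.~A.} A new capacity for plurisubharmonic functions. {\em Acta Math. 149} (1982), 1--40.

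\bibitem{BC} {\sc Berndtsson, B., and Charpentier, Ph.} A Sobolev mapping property of the Bergman kernel. {\em Math. Z. 235} (2000), 1--10.

\bibitem{Blo} {\sc B\l ocki, Z.} Estimates for the complex Monge--Amp\`ere operator. {\em Bull. Polish Acad. Sci. Math. 41} (1993), 151--157.

\bibitem{CKNS} {\sc Caffarelli, L., Kohn, J.~J., Nirenberg, L., and Spruck, J.} The Dirichlet problem for nonlinear second-order elliptic equations. II. {\em Comm. Pure Appl. Math. 38} (1985), 209--252.

\bibitem{CX} {\sc Chen, B.-Y., and Xiong, Y.} Real variable things in Bergman theory. arXiv:2412.13854.

\bibitem{Chi} {\sc Chiose, I.} The K\"ahler rank of compact complex manifolds. {\em J. Geom. Anal. 26} (2016), 603--615.

\bibitem{Dem} {\sc Demailly, J.-P.} Regularization of closed positive currents and intersection theory. {\em J. Algebraic Geom. 1} (1992), 361--409.

\bibitem{DF} {\sc Donnelly, H., and Fefferman, C.} $L^2$-cohomology and index theorem for the Bergman metric. {\em Ann. of Math. 118} (1983), 593--618.

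\bibitem{FS} {\sc Fu, S., and Straube, E.~J.} Compactness of the $\dbar$-Neumann problem on convex domains. {\em J. Funct. Anal. 159} (1998), 629--641.

\bibitem{Gal} {\sc Gallagher, A.-K.} On the Poincar\'e inequality on open sets in $\mathbb R^n$. arXiv:2307.13641.

\bibitem{GLR} {\sc Gallagher, A.-K., Lebl, J., and Ramachandran, K.} The closed range property for the $\dbar$-operator on planar domains. {\em J. Geom. Anal. 31} (2021), 1646--1670. arXiv:1901.04390.

\bibitem{HR1} {\sc Harrington, P.~S., and Raich, A.} Closed range of $\dbar$ on unbounded domains in $\C^n$. arXiv:1507.06211.

\bibitem{HR2} {\sc Harrington, P.~S., and Raich, A.} Strong closed range estimates: necessary conditions and applications. arXiv:1904.09345.

\bibitem{HM} {\sc Herbig, A.-K., and McNeal, J.~D.} On closed range for $\dbar$. {\em Complex Var. Elliptic Equ. 61} (2016), 1073--1089.

\bibitem{Hor65} {\sc H\"ormander, L.} $L^2$ estimates and existence theorems for the $\dbar$ operator. {\em Acta Math. 113} (1965), 89--152.

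\bibitem{Hor90} {\sc H\"ormander, L.} {\em An introduction to complex analysis in several variables}, third ed. North-Holland, 1990.

\bibitem{Kli} {\sc Klimek, M.} {\em Pluripotential theory}. Oxford University Press, 1991.

\bibitem{Lam} {\sc Lamari, A.} Courants k\"ahl\'eriens et surfaces compactes. {\em Ann. Inst. Fourier 49} (1999), 263--285.

\bibitem{Li} {\sc Li, S.-Y.} On the Dirichlet problems for symmetric function equations of the eigenvalues of the complex Hessian. {\em Asian J. Math. 8} (2004), 87--106.

\bibitem{LT} {\sc Lin, M., and Trudinger, N.~S.} On some inequalities for elementary symmetric functions. {\em Bull. Austral. Math. Soc. 50} (1994), 317--326.

\bibitem{MS} {\sc Maz'ya, V., and Shubin, M.} Can one see the fundamental frequency of a drum? {\em Lett. Math. Phys. 74} (2005), 135--151.

\bibitem{McN} {\sc McNeal, J.~D.} A sufficient condition for compactness of the $\dbar$-Neumann operator. {\em J. Funct. Anal. 195} (2002), 190--205.

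\bibitem{Pop} {\sc Popovici, D.} Sufficient bigness criterion for differences of two nef classes. {\em Math. Ann. 364} (2016), 649--655.

\bibitem{Str} {\sc Straube, E.~J.} {\em Lectures on the $L^2$-Sobolev theory of the $\dbar$-Neumann problem}. European Mathematical Society, 2010.

\bibitem{WZ} {\sc Wang, J., and Zhou, B.} Trace inequalities, isocapacitary inequalities and regularity of the complex Hessian equations. arXiv:2201.02061.

\end{thebibliography}

\end{document}
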